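\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand\L{\Lambda}
\newcommand\N{\mathbb{N}}

\title{A short proof of Elizalde's bounds on the number of numerical semigroups of a given genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Elizalde's bounds $a_g\le n_g\le c_g$ on the number $n_g$ of numerical semigroups of genus $g$. They hold for every $g\ge1$, and they use neither generating trees nor the kernel method. For the lower bound, we show that $a_g$ is the size of an explicit family of semigroups, which are built by making one independent choice in each residue class. For the upper bound, we prove the stronger statement that $n_g$ is at most the number of compositions of $g$ into parts $1$, $2$ and $3$.
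\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\L$ be a {\em numerical semigroup}, that is, an additive submonoid of $\N_0=\{0,1,2,\dots\}$ that omits only finitely many integers. The omitted integers are its {\em gaps}, their number is its {\em genus}, and the largest one is its {\em Frobenius number} $f$. The least positive element $m$ of $\L$ is its {\em multiplicity}. We write $n_g$ for the number of numerical semigroups of genus $g$.

Bras-Amor\'os~\cite{B} proved that $2F_g\le n_g\le 1+3\cdot2^{g-3}$ for $g\ge3$, where $F_g$ is the $g$-th Fibonacci number. Elizalde~\cite[Theorems 2.4 and 3.2]{E} sharpened this to
\begin{equation}\label{eq:main} a_g\le n_g\le c_g \qquad (g\ge1),\end{equation}
where $a_g$ and $c_g$ are given by the generating functions in Theorems~\ref{thm:lower} and~\ref{thm:upper} below. His proof follows certain kinds of generators down the tree of numerical semigroups, compares this tree with two generating trees, and solves the resulting functional equations in three variables by the kernel method. The purpose of this paper is to prove~(\ref{eq:main}) by direct counting.

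Much more is now known for large $g$. Zhao~\cite{Zhao} replaced the tree by direct constructions of semigroups with $f<3m$, and improved the lower bound asymptotically. Zhai~\cite{Zhai} showed that $n_g$ is asymptotic to a constant times $\phi^g$, where $\phi$ is the golden ratio, and other proofs were given by Bacher~\cite{Ba} and Zhu~\cite{Zhu}. Together, these results give~(\ref{eq:main}) for sufficiently large $g$. To cover every $g$, one has to deal with semigroups with $f>3m$ in both bounds; for instance, there are fewer than $a_g$ semigroups with $f<3m$ when $4\le g\le11$ (see the tables in~\cite{E,Zhao}).

Let $T_g$ be the number of compositions of $g$ into parts $1,2,3$. These are the tribonacci numbers $1,1,2,4,7,13,\dots$, starting from $T_0$. It follows from the work of Eliahou and Fromentin~\cite{EF} that at most $T_g$ semigroups of genus $g$ satisfy $f<3m$. We will show that the condition $f<3m$ can be dropped, so that
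$$a_g\le n_g\le T_g\le c_g.$$
We have not found the middle inequality in the literature. It improves on $c_g$ by an exponential factor, since $T_g=O(1.84^g)$ while $c_g^{1/g}\to2$.

Section~\ref{sec:lower} proves the lower bound by a construction in the spirit of~\cite{Zhao}. The two parameters and the three cases in it come from the semigroups $P_{g,k+1}$ of~\cite[Lemma 2.2]{E}, but no tree is needed to do the count. Section~\ref{sec:upper} proves the upper bound. It starts from Bacher's enumeration of weakly admissible compositions~\cite[Section 9]{Ba}, which we reprove in Lemma~\ref{lem:split}. The same pairing idea appears in~\cite[Section 5.2]{Zhu}, and Liu~\cite{Liu} uses Bacher's series in a computer-assisted proof that $n_{g+1}\ge n_g$. What we add is a coefficientwise comparison of these series with the tribonacci series. Our proofs do not rely on any of the cited results, nor on computed values of $n_g$.

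All series below are formal power series in $t$, which marks the genus. We write $A\le B$ when $B-A$ has nonnegative coefficients. Such inequalities may be added, and they may be multiplied by any series with nonnegative coefficients.

\section{The lower bound}\label{sec:lower}

For a numerical semigroup $\L\neq\N_0$, let $u$ be its least element not divisible by $m$. We call $\L$ {\em short} if $f<\min\{2u,\,u+2m\}$.

\begin{theorem}\label{thm:lower}
Define $a_g$ by
$$\sum_{g\ge1} a_g\, t^g=\frac{t\,(1-t^2-2t^3-3t^4+t^5+2t^6+3t^7+3t^8+t^9)}{(1+t)(1-t)(1-t-t^2)(1-t-t^3)(1-t^3-2t^4-2t^5-t^6)}.$$
For every $g\ge1$ there are exactly $a_g$ short semigroups of genus $g$. In particular, $n_g\ge a_g$.
\end{theorem}

\begin{proof}
Fix $m\ge2$ and $u=m+k$, where $k\ge1$ and $m\nmid k$. Let $I$ be the set of the $m-2$ integers $x$ with $u<x<u+m$ and $m\nmid x$. They represent the residue classes modulo $m$ other than those of $0$ and $u$. Hence every semigroup with parameters $m$ and $u$ has the form
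$$\L=m\N_0\ \cup\ (u+m\N_0)\ \cup\ \bigcup_{x\in I}(x+e_xm+m\N_0)$$
for unique integers $e_x\ge0$. The largest gap in the class of $x$ is $x+(e_x-1)m$. Therefore $f<\min\{2u,u+2m\}$ holds if and only if
$$e_x\in\{0,1,2\}\ \mbox{ for }x<u+k,\qquad e_x\in\{0,1\}\ \mbox{ for }x\ge u+k.$$
Conversely, every such choice of the $e_x$ gives a semigroup. Indeed, $\L$ is closed under adding $m$, and two elements not divisible by $m$ have sum at least $2u>f$.

The genus of $\L$ is $b+\sum_x e_x$, where $b=u-1-\lfloor u/m\rfloor$ is the number of gaps below $u$. Put $\alpha=1+t$ and $\beta=1+t+t^2$, and let $s$ be the number of $x\in I$ with $x<u+k$. The short semigroups with parameters $m$ and $u$ then have generating function $t^b\alpha^{m-2-s}\beta^s$.

We sum this over three cases, each parametrized bijectively by $i,j\ge0$.
\begin{itemize}
\item If $2k\le m$, then $b=m+k-2$ and $s=k-1$. Writing $m=2i+j+2$ and $k=i+1$, the term is $t\,(t^3\alpha\beta)^i(t\alpha)^j$.
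\item If $k<m<2k$, then $b=m+k-2$ and $s=k-2$, because $2m$ lies between $u$ and $u+k$. Writing $m=2i+j+3$ and $k=i+j+2$, the term is $t^3\alpha\,(t^3\alpha\beta)^i(t^2\beta)^j$.
\item If $k>m$, then $s=m-2$, and as $k$ varies, $b$ takes each value $\ge2m-2$ once. Writing $m=i+2$ and $b=2m-2+j$, the term is $t^2(t^2\beta)^i\,t^j$.
\end{itemize}
Let $\Delta=1-t^3\alpha\beta=1-t^3-2t^4-2t^5-t^6$, and note that $1-t^2\beta=(1+t)(1-t-t^3)$. The three double geometric series add up to
$$\frac{t}{(1-t-t^2)\Delta}+\frac{t^3}{(1-t-t^3)\Delta}+\frac{t^2}{(1-t)(1+t)(1-t-t^3)}.$$
Over the denominator in the statement, this has numerator
$$t\,(1-t^2)(1-t+t^2-2t^3-t^4)+t^2(1-t-t^2)\Delta,$$
which expands to the stated one.
\end{proof}

\section{The upper bound}\label{sec:upper}

\subsection{A tribonacci bound}

We use the series
$$\Phi=\frac{1}{1-t-t^2},\qquad T=\frac{1}{1-t-t^2-t^3}=\sum_{g\ge0}T_gt^g,$$
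$$Y=t^2+t^3+t^4+\cdots,\qquad \Psi=\frac1{1-Y}=(1-t)\Phi,$$
all of which have nonnegative coefficients.

Call a word over $\{1,\dots,q\}$ {\em $q$-balanced} if, for every $i$, its $i$-th letter from the left and its $i$-th letter from the right add up to at least $q$. Such a word consists of nested pairs of letters and possibly a middle letter. If $t$ marks the sum of the letters, the generating function of these words, including the empty one, is thus
$$W_q=\frac{1+M_q}{1-P_q},\qquad\mbox{where}\quad P_q=\sum_{\substack{1\le a,b\le q\\ a+b\ge q}}t^{a+b},\quad M_q=\sum_{q/2\le a\le q}t^a.$$
Every word over $\{1,2\}$ is $2$-balanced, so $W_2=\Phi$.

\begin{lemma}[\cite{Ba}]\label{lem:split}
We have $\sum_{g\ge0}n_gt^g\le\Phi+\sum_{q\ge3}t^q\,W_qW_{q-1}$.
\end{lemma}

\begin{proof}
For $1\le i<m$, let $w_im+i$ be the least element of $\L$ congruent to $i$ modulo $m$. The word $w=w_1\dots w_{m-1}$ (the Kunz coordinates of $\L$) determines $\L$, and its letters are positive integers whose sum is the genus. Words with no letter above $2$ contribute at most $\Phi$.

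Otherwise, let $w_p=q\ge3$ be the last occurrence of the largest letter. Since $(w_im+i)+(w_jm+j)\in\L$, we have $w_i+w_j\ge q$ when $i+j=p$, and $w_i+w_j+1\ge q$ when $i+j=m+p$. So $w$ consists of a $q$-balanced word, then the letter $q$, then a $(q-1)$-balanced word.
\end{proof}

The next lemma gives a bound on $W_qW_{q-1}$ that does not depend on $q$.

\begin{lemma}\label{lem:uniform}
For $q\ge4$, we have $\displaystyle W_qW_{q-1}\le\frac{\Psi\,(1+tT)}{1-P_3}$.
\end{lemma}

\begin{proof}
Let $\ell\ge3$. In passing from $P_\ell$ to $P_{\ell+1}$ we lose the $\ell-1\ge2$ pairs of sum $\ell$. We gain the pairs with an entry $\ell+1$; these have sum at least $\ell+2$, and there are at most two of each sum. Hence $P_\ell-P_{\ell+1}\ge2t^\ell(1-Y)$. Multiplying by $\Psi$ gives $\Psi(P_\ell-P_{\ell+1})\ge0$, and so
$$\frac{\Psi}{1-P_\ell}-\frac{\Psi}{1-P_{\ell+1}}=\frac{\Psi\,(P_\ell-P_{\ell+1})}{(1-P_\ell)(1-P_{\ell+1})}\ge0.$$
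Also, $1+M_\ell\le1+Y\le\Psi$. Applying the last display to one factor of the denominator at a time, we get
$$W_qW_{q-1}\le\frac{(1+Y)\,\Psi}{(1-P_q)(1-P_{q-1})}\le\frac{1+Y}{1-P_4}\cdot\frac{\Psi}{1-P_3}.$$

It remains to show that $(1+Y)/(1-P_4)\le1+tT$. Let $x_n$ and $v_n$ be the coefficients of the two sides, taken to be $0$ for $n<0$. Since $P_4=3t^4+4t^5+3t^6+2t^7+t^8$, we have
$$x_n=1+3x_{n-4}+4x_{n-5}+3x_{n-6}+2x_{n-7}+x_{n-8}\qquad(n\ge2).$$
For $0\le n\le 6$, the values of $x_n$ are $1,0,1,1,4,5,7$, and those of $v_n$ are $1,1,1,2,4,7,13$. For $n\ge7$, four applications of the tribonacci recurrence give $v_n=7v_{n-4}+6v_{n-5}+4v_{n-6}$. As $v_n$ is nondecreasing, we have $1+2v_{n-7}+v_{n-8}\le4v_{n-4}$, so by induction
$$x_n\le7v_{n-4}+4v_{n-5}+3v_{n-6}\le v_n.\qedhere$$
\end{proof}

\begin{prop}\label{prop:trib}
For every $g\ge0$, we have $n_g\le T_g$.
\end{prop}

\begin{proof}
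We have $M_3=t^2+t^3$ and $P_3=(t+t^2+t^3)^2-t^2$, the only excluded pair being $(1,1)$. It follows that $(1-P_3)\,T=1+t+t^2+t^3+t^2T$. Using the two lemmas and $\Psi/(1-t)=\Phi$, we obtain
\begin{align*}
\sum_{g\ge0}n_gt^g&\le\Phi+t^3\Phi\,\frac{1+t^2+t^3}{1-P_3}+\frac{t^4}{1-t}\cdot\frac{\Psi\,(1+tT)}{1-P_3}\\
&=\Phi+t^3\Phi\,\frac{1+t+t^2+t^3+t^2T}{1-P_3}=\Phi\,(1+t^3T)=T.\qedhere
\end{align*}
\end{proof}

\subsection{Elizalde's bound}

To deduce the upper bound in~(\ref{eq:main}), we only need to rewrite its generating function.

\begin{theorem}\label{thm:upper}
Define $c_g$ by
$$\sum_{g\ge1} c_g\, t^g=t\,\frac{2-3t+t^2-4t^3+3t^4-2t^5+t(1-t-t^3)\sqrt{(1+2t)/(1-2t)}}{2(1-3t+3t^2-3t^3+4t^4-3t^5+2t^6)}.$$
For every $g\ge1$, we have $n_g\le T_g\le c_g$.
\end{theorem}

Table~\ref{tab:bounds} compares the bounds for some values of $g$.

\begin{proof}
Let $r=\sqrt{1-4t^2}$. The series $(1-r)/2=t^2+t^4+2t^6+5t^8+\cdots$ has the Catalan numbers as its nonzero coefficients, so $Z=(1-r)/2-t^2-t^4\ge0$. We claim that
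\begin{equation}\label{eq:c}
1+\sum_{g\ge1}c_gt^g=\frac{1}{1-t-t^2-t^3-E},\qquad\mbox{where}\quad E=\frac{t^3Z}{1-t-t^3-Z}.
\end{equation}
Since $E\ge0$, the right hand side is at least $T$, and the theorem then follows from Proposition~\ref{prop:trib}.

To check~(\ref{eq:c}), substitute the definition of $Z$. The right hand side becomes $(A+r)/(B+Cr)$, where
$$A=1-2t+2t^2-2t^3+2t^4,\quad B=1-3t+3t^2-4t^3+4t^4,\quad C=1-t-t^2.$$
Let $2D$ be the denominator in the statement. Expanding with $r^2=1-4t^2$ gives
\begin{align*}
B^2-C^2r^2&=-2t(1-2t)\cdot 2D,\\
AB-Cr^2&=-2t(1-2t)\,\bigl(2D+t\,(2-3t+t^2-4t^3+3t^4-2t^5)\bigr),\\
B-AC&=-2t^3(1-t-t^3).
\end{align*}
Multiplying the numerator and the denominator of $(A+r)/(B+Cr)$ by $B-Cr$, and using $r/(1-2t)=\sqrt{(1+2t)/(1-2t)}$, we obtain the left hand side of~(\ref{eq:c}).
\end{proof}

\begin{table}[htb]
$$\begin{array}{|r|r|r|r|r|}
\hline
g & a_g & n_g & T_g & c_g \\ \hline
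1&1&1&1&1\\
2&2&2&2&2\\
3&4&4&4&4\\
4&7&7&7&7\\
5&12&12&13&13\\
6&22&23&24&24\\
7&37&39&44&44\\
8&62&67&81&81\\
9&104&118&149&151\\
10&175&204&274&280\\
20&25612&37396&121415&172381\\
35&37863301&66687201&1132436852&3866902804\\
\hline
\end{array}$$
\caption{\label{tab:bounds} The bounds $a_g\le n_g\le T_g\le c_g$. The values of $a_g$, $n_g$ and $c_g$ are taken from~\cite{E} and are not used in the proofs.}
\end{table}

\end{document}
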